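# APPROXIMATION BY INTEGER-VALUED POLYNOMIALS ON ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be any finite-dimensional algebra over a $p$-adic field. We prove a Stone–Weierstrass theorem for $B$: a continuous $B$-valued function on a compact open subset is a uniform limit of polynomials if and only if it agrees with a polynomial on every pair of points. This determines the completions of the ring $\mathrm{Int}_D(A)$ of integer-valued polynomials on every torsion-free module-finite algebra $A$ over a ring of algebraic integers $D$. We also treat polynomials with non-commuting coefficients. We deduce a Nullstellensatz for $\mathrm{Int}_D(A)$ with a uniform exponent, which is optimal for matrix algebras, and a local-global principle for interpolation.

## 1. Introduction

Let $D$ be the ring of integers of a number field $K$, and $A$ a torsion-free $D$-algebra that is finitely generated as a $D$-module. With $B=K\otimes_D A$, put
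$$\mathrm{Int}_D(A)=\{f\in K[x]\mid f(A)\subseteq A\},\qquad \mathrm{Int}_D[A]=\{f\in B[x]\mid f(A)\subseteq A\}.$$
In the second set, coefficients stand to the left of the argument.

The classical theory, where $A=D$, rests on the theorem of Dieudonné and Kaplansky [7, 15]: integer-valued polynomials approximate every continuous self-map of a completion $\hat D$. Mahler expansions, interpolation [9] and the strong Skolem property, by which a finitely generated ideal is determined by its values, can all be derived from it; see [3, 4].

For general $A$, Frisch [11] proved that integer-valued polynomials are continuous and used this to describe the spectrum of $\mathrm{Int}_D(A)$. Peruginelli and Werner described the integral closure and decided when $\mathrm{Int}_D(A)$ is Prüfer [17, 18]. Chen [6] gave criteria for polynomial closures of sets of matrices. The set $\mathrm{Int}_D[A]$ is a ring for matrix algebras [19], but not in general [13]. Unrestricted interpolation already fails for $M_2(\mathbb Z)$ [10].

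The question of which functions can be approximated has, to our knowledge, been answered only in special cases. Besides the scalar case and its adelic form [5], the closest precedent concerns triangular matrices. There integrality is a condition on divided differences [8, 16], and approximation belongs to the theory of $p$-adic differentiable functions [1, 2].

We answer the question for every $A$. Call a function *finitely polynomial* if on each finite set it agrees with some polynomial. No integrality is required of these polynomials.

We will show that **the $P$-adic completion of $\mathrm{Int}_D(A)$ is the ring of all continuous finitely polynomial maps $\hat A\to\hat A$**, and we prove the corresponding statement for $\mathrm{Int}_D[A]$ (Theorems 5.2 and 6.2). The algebra $B$ need not be semisimple.

We then prove a Nullstellensatz (Theorem 7.1). Let $n$ be the largest degree of a minimal polynomial in $B$, and $I$ a finitely generated ideal of $\mathrm{Int}_D(A)$. **If $g\in\mathrm{Int}_D(A)$ and $g(a)$ is integral over the ideal of values $I(a)$ for all $a\in A$, then $g^n\in I$.** For $A=D$ this is the strong Skolem property. For $A=M_n(D)$ the exponent cannot be lowered.

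Finally, we reduce interpolation to a local problem. We solve that problem for $2\times2$ matrices and for $n\times n$ matrices with eigenvalues in $D$ (Theorem 8.2).

The classical proof of approximation multiplies a function by indicator functions of small discs. On a non-commutative algebra these become spectral idempotents, whose norms can be unbounded as the discs shrink. The main work, in section 4, is to show that continuity forces a function to vanish fast enough to compensate.

Here is what the completion looks like in two familiar cases.

**1.1 Example.** Let $B$ be central simple, as it is for $M_n(D)$ or the Lipschitz quaternions. By Lemma 2.2, the completion of $\mathrm{Int}_D(A)$ consists of the continuous maps $\varphi:\hat A\to\hat A$ such that
$$au=ua'\ \Longrightarrow\ \varphi(a)u=u\varphi(a')\qquad(a,a',u\in\hat A).$$
This is the intertwining condition of free function theory [14], imposed here on a single matrix size.

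**1.2 Example.** For upper triangular $n\times n$ matrices we recover the functions on $\hat D$ whose divided differences of order less than $n$ are integral and extend continuously to the diagonals.

**1.3 Notation and conventions.** Algebras are associative and have an identity. All our results concern one variable and characteristic $0$.

In sections 2–5, $F$ is a finite extension of $\mathbb Q_p$, with valuation ring $V$, uniformizer $\pi$ and algebraic closure $\bar F$, and $B$ is an $F$-algebra of finite dimension $d$. The *eigenvalues* of $a\in B$ are the roots of its minimal polynomial. Since $F$ has only finitely many extensions of degree at most $d$, all eigenvalues lie in one finite Galois extension $\Omega$.

Finite-dimensional spaces carry fixed ultrametric norms. The Gauss norm is $|\sum m_jx^j|_r=\max\|m_j\|r^j$, extended to rational functions in the usual way.

For a subspace $C\subseteq B$, a function is *finitely polynomial over $C$* if on each finite set it agrees with an element of $C[x]$. If $C$ is not mentioned, it is $F$.

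## 2. Finitely polynomial functions

**2.1 Notation.** Let $\mathcal R=\varprojlim F[x]/(h)$, where $h$ runs through the monic polynomials. For a finite-dimensional space $M$, an element $\varphi\in M\otimes\mathcal R$ is an arbitrary Galois-equivariant family of formal power series
$$\varphi_\alpha=\sum_j\varphi^{[j]}(\alpha)(x-\alpha)^j\qquad(\alpha\in\bar F).$$
Every Galois-stable set $\Delta\subseteq\bar F$ defines an idempotent $1_\Delta\in\mathcal R$. We call such a set *clopen* if it meets every finite extension of $F$ in an open and closed subset.

Suppose $M$ is a right $B$-module. For $G\in B\otimes F(x)$, let $\operatorname{Res}\varphi G\in M$ be the sum of the residues of $\varphi_\alpha G$ at all $\alpha\in\bar F$. Then $\varphi$ induces the function
$$\varphi(a)=\operatorname{Res}\varphi\cdot(x-a)^{-1}\qquad(a\in B).$$
If $h(a)=0$ and $\varphi\equiv\sum m_jx^j \pmod h$, then $\varphi(a)=\sum m_ja^j$. Hence, for $\theta\in\mathcal R$ and $g\in B^\times$,
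$$(\varphi\theta)(a)=\varphi(a)\theta(a),\qquad \varphi(gag^{-1})=(\varphi g)(a)\,g^{-1}.\tag{1}$$

**2.2 Lemma.** *Let $X\subseteq B$ and $\varphi:X\to B$.*

(i) *$\varphi$ is finitely polynomial over $C$ if and only if it is induced by an element of $C\otimes\mathcal R$.*

(ii) *For $C=F$ it suffices that $\varphi$ agree with a polynomial on every pair of points.*

(iii) *If $B$ is central simple, $\varphi$ is finitely polynomial if and only if $au=ua'$ implies $\varphi(a)u=u\varphi(a')$, for all $a,a'\in X$ and $u\in B$.*

*Proof.* (i) Induced functions are finitely polynomial by 2.1. Conversely, let $\Lambda$ be the space of linear forms on $C[x]$ that vanish on $hC[x]$ for some monic $h\in F[x]$. Its dual is $C\otimes\mathcal R$. The forms $f\mapsto\ell(f(a))$, with $a\in X$ and $\ell\in B^*$, belong to $\Lambda$. If $\varphi$ is finitely polynomial, assigning to them the values $\ell(\varphi(a))$ respects all linear relations. Extend this assignment linearly to $\Lambda$.

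(ii) Finitely many congruences in $F[x]$ that are solvable in pairs are simultaneously solvable.

(iii) The condition is clearly necessary. It is linear in $u$, so it persists in $B\otimes\bar F=M_n(\bar F)$. It then says that $\mathrm{diag}(\varphi(a_1),\dots,\varphi(a_m))$ lies in the double centralizer of $\mathrm{diag}(a_1,\dots,a_m)$. The first matrix is therefore a polynomial in the second, over $\bar F$ and hence over $F$. ∎

**2.3 Lemma.** *If $X\subseteq B$ is compact and $\Delta$ is clopen, then $1_\Delta$ is a uniform limit on $X$ of elements of $F[x]$.*

*Proof.* The eigenvalues of elements of $X$ lie in a compact ball about $0$ in $\Omega$. By [15] and averaging over the Galois group, there is $u_0\in F[x]$ with $|u_0-1_\Delta|\le|\pi|$ on this ball. Put $u_{j+1}=3u_j^2-2u_j^3$ and $\delta_j=u_j^2-u_j$. Then
$$u_{j+1}-u_j=\delta_j(1-2u_j),\qquad \delta_{j+1}=\delta_j^2(4\delta_j-3),$$
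so $u_{j+1}-u_j\in\delta_0^{2^j}\mathbb Z[u_0]$.

For $a\in X$, the elements $u_0(a)$ and $\delta_0(a)/\pi$ are bounded and satisfy monic equations over $V$ of degree at most $d$. Their powers are therefore uniformly bounded, and $u_j$ converges uniformly on $X$. The limit at $a$ is an idempotent of $F[a]$ with value $1_\Delta(\alpha)$ at each eigenvalue $\alpha$. Thus it is $1_\Delta(a)$. ∎

## 3. Some preparatory lemmata

**3.1 Remark.** We use Lagrange interpolation in two forms.

(a) Polynomial maps of bounded degree on a fixed vector space are determined linearly by their values at finitely many points, which may be chosen in any non-empty open set. So a sequence of such maps that tends to $0$ pointwise on an open set tends to $0$ coefficientwise.

(b) Let $\rho\in|F^\times|$, and let $G$ be a vector-valued rational function of bounded degree whose finite poles lie in $|x|<\rho$. Applying (a) to the rescaled numerator gives
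$$|G|_\rho\le \mathrm{const}\cdot\sup\{\|G(y)\|\mid y\in F,\ |y|=\rho\},$$
with a constant independent of $G$ and $\rho$. At such points $y$ we also have Cauchy's estimate $\|G^{[j]}(y)\|\le|G|_\rho\,\rho^{-j}$.

The first lemma replaces an arbitrary resolvent by one with a single eigenvalue.

**3.2 Lemma.** *Let $S$ be a finite product of matrix algebras over finite-dimensional division algebras over $F$, and $\mathfrak n$ its set of strictly upper triangular elements. Let $b$ range over a bounded subset of $S$ and $z$ over $V\setminus\{0\}$, subject to all eigenvalues of $b$ having absolute value at least $|z|$. Then*
$$b^{-1}=u\,(z-\nu)^{-1}v,$$
*where $u,v\in S$ and $\nu\in\mathfrak n$ are bounded independently of $b$ and $z$.*

*Proof.* We may assume $S=M_m(\mathbb D)$, where $\mathbb D$ is a division algebra with maximal order $O$. After multiplying $b$ and $z$ by a fixed small scalar, we may also assume $b\in M_m(O)$.

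Under left and right multiplication by $GL_m(O)$, the matrix $b$ is equivalent to some $\mathrm{diag}(b_1,\dots,b_m)$. Computing the $F$-determinant of $b$ on $\mathbb D^m$ shows that $\prod|b_j|\ge|z|^m$. Multiplying $b_1$ by an element of $O$, which is absorbed into $v$, we arrange equality.

It now suffices to show that this diagonal matrix is equivalent to an upper triangular matrix over $O$ with all diagonal entries $z$. For $m=1$ this is clear. Otherwise, order the entries so that $|b_1|\le|z|\le|b_2|$. The matrices
$$\begin{pmatrix}b_1&0\\0&b_2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}z&b_2\\0&b_1b_2/z\end{pmatrix}$$
have the same elementary divisors, because their largest entries and their determinants have the same absolute values. Apply induction to the block $\mathrm{diag}(b_1b_2/z,b_3,\dots,b_m)$. ∎

The second lemma obtains orders of vanishing from divided differences at only two points. For $\psi\in M\otimes\mathcal R$ and $y,z\in F$, put
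$$[\psi]_{l,k}(y,z)=\operatorname{Res}\psi\cdot(x-y)^{-l}(x-z)^{-k}.$$

**3.3 Lemma.** *Let $l,k\ge1$ and $\psi_0=0$. Suppose that $[\psi]_{l',k}(y,z)\to0$ as $(y,z)\to0$ in $F^2$, for $1\le l'\le l$. Then, as $z\to0$ in $F$,*
$$\psi^{[j]}(z)=o(|z|^{l+k-1-j})\qquad(0\le j<k).$$

*Proof.* Put $m=l+k-1$. For $y\ne z$, separating the residues at $z$ and at $y$ gives
$$(z-y)^m[\psi]_{l,k}(y,z)=P(y,z)+Q(y,z).\tag{2}$$
Here $Q$ is a polynomial in $z$ of degree less than $l$, and
$$P(y,z)=\sum_{j<k}\binom{-l}{k-1-j}\psi^{[j]}(z)(z-y)^j=\sum_{i<k}P_i(z)y^i.$$
The binomial coefficients are non-zero. So the assertion says that $P$, as a polynomial in $y$, has Gauss norm $o(|z|^m)$ at radius $|z|$. Equivalently, $P_i(z)=o(|z|^{m-i})$ for all $i$.

If $l=1$, then $Q=\pm\psi^{[0]}(y)=\pm y^k[\psi]_{1,k}(y,0)=o(|y|^m)$. The assertion follows from (2) by interpolation in $y$.

Let $l>1$. Induction gives $P_i(z)=o(|z|^{m-1-i})$, and in particular $P_i(z)=o(|z|^{l-1})$. Let $T$ be the substitution $z\mapsto\pi z$, and put $\Pi=\prod_{j=0}^{l-1}(T-\pi^j)$. This operator annihilates $Q$. Apply it to (2), and then put $y=\gamma z$ for $k$ fixed values $\gamma\in V\setminus\{1,\pi,\dots,\pi^l\}$. We obtain $\Pi P_i(z)=o(|z|^{m-i})$.

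It remains to remove the factors of $\Pi$ one at a time. Suppose that $h(z)=o(|z|^{l-1})$, and that $\tilde h=(T-\pi^j)h$ is $o(|z|^w)$, where $j<l\le w$. Telescoping gives
$$h(z)=-\sum_{s\ge0}\pi^{-j(s+1)}\tilde h(\pi^sz)=o(|z|^w).$$
This applies at each step with $w=m-i\ge l$. ∎

## 4. Cutting off near a nilpotent element

Write $\operatorname{Res}_r$ for the sum of the residues in the closed disc $|x|\le r$.

**4.1 General hypotheses in this section.**

(i) *$M$ is a finite-dimensional right $B$-module, and $\varphi\in M\otimes\mathcal R$ satisfies $\varphi_0=0$.*

(ii) *$a_\infty\in B$ is nilpotent, and for every $c\in B$ the function induced by $\varphi c$ is continuous on a neighborhood of $a_\infty$.*

(iii) *$a_i\to a_\infty$ in $B$, and $r_i\to0$ in $|F^\times|$.*

Our goal is to show that $\operatorname{Res}_{r_i}\varphi\cdot(x-a_i)^{-1}\to0$, for all such $\varphi$ at once. We may pass to subsequences. The hypotheses are inherited by $\varphi c$ and $x^j\varphi$. By (1), we may therefore also conjugate $a_i$ by units tending to $1$.

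We now drop the index $i$. The terms "bounded", "$\to0$" and $o(\cdot)$ refer to $i\to\infty$, and letters such as $c,\nu,y,z$ may denote sequences.

**4.2 Triangular form.** By Wedderburn's principal theorem, $B=S\oplus N$, where $S$ is a semisimple subalgebra and $N$ is the radical. Let $s$ be the $S$-component of $a$, and $\varepsilon$ the spectral idempotent of $s$ for $|x|\le r$.

The compact subgroup $\prod GL_m(O)$ of $S^\times$ has finitely many orbits on the right ideals of $S$. After passing to a subsequence and conjugating by elements of this group tending to $1$, we may thus assume $\varepsilon S=e_1S$ for a fixed idempotent $e_1$. Put $e_2=1-e_1$. If $e_1=0$, our goal is trivial. If $e_2=0$, it reads $\varphi(a)\to\varphi(a_\infty)=0$. We exclude both cases.

Let $S_j=e_jSe_j$ and $J=e_1Se_2+N$. Since $e_2se_1=0$, we have
$$a=s_1+s_2+\nu_0,\qquad s_j\in S_j,\quad\nu_0\in J.$$
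The eigenvalues of $s_1$ in $S_1$ have absolute value at most $r$. Those of $s_2$ in $S_2$ have absolute value greater than $r$. Inverses of elements of $S_j$ will be taken in $S_j$.

The limit of $s_j$ is nilpotent. Choose matrix coordinates on $S_j$ in which it belongs to the set $\mathfrak n_j$ of strictly upper triangular elements. Put $J_2=J+\mathfrak n_2$ and $J_{12}=J_2+\mathfrak n_1$. In each of the three algebras
$$(S_1+S_2)\oplus J,\qquad(S_1+Fe_2)\oplus J_2,\qquad(Fe_1+Fe_2)\oplus J_{12},$$
the second summand is a nilpotent ideal.

**4.3 Resolvents.** For $R$ in the first summand and $\nu$ in the second summand of one of these algebras, let
$$W(R,\nu)=\sum_{j=0}^{d-1}R(\nu R)^j.$$
If $R$ is invertible, this equals $(R^{-1}-\nu)^{-1}$. For $u,v$ in the first summand,
$$W(uRv,\nu)=u\,W(R,v\nu u)\,v.\tag{3}$$

For $z\in F^\times$ we also have
$$W\big((ze_1-\nu')^{-1}+\tau e_2,\ \nu\big)=W(z^{-1}e_1+\tau e_2,\ \nu'+\nu)\qquad(\nu'\in\mathfrak n_1,\ \tau\in F,\ \nu\in J_2),\tag{4}$$
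$$W\big(R+(ze_2-\nu')^{-1},\ \nu\big)=W(R+z^{-1}e_2,\ \nu'+\nu)\qquad(\nu'\in\mathfrak n_2,\ R\in S_1,\ \nu\in J).\tag{5}$$
Indeed, for invertible $\tau$ and $R$ the two sides have the same inverse, and the general case follows by continuity.

Define $W_k$ and $W_{lk}$ by
$$W(R+\tau e_2,\nu)=\sum_k\tau^kW_k(R,\nu)\qquad(R\in S_1,\ \nu\in J_2),$$
$$W(\sigma e_1+\tau e_2,\nu)=\sum_{l,k}\sigma^l\tau^kW_{lk}(\nu)\qquad(\nu\in J_{12}).$$
Note that $W_0(R,\nu)=W(R,\nu)$ depends on $\nu$ only through $e_1\nu e_1$. For $k\ge1$, the term $W_k(0,\nu)=W_{0k}(\nu)$ depends only on $e_2\nu e_2$. Finally, put $R_j(x)=(xe_j-s_j)^{-1}$.

**4.4 Lemma.** *Let $c\in B$ and $\nu$ be bounded, let $y,z\to0$ in $F$, and let $l,k\ge0$.*

(i) *If $\nu\in J_2$, then $\operatorname{Res}\varphi c\,W_k(R_1(x),\nu)(x-z)^{-k}\to0$.*

(ii) *If $\nu\in J_{12}$, then $\operatorname{Res}\varphi c\,W_{lk}(\nu)(x-y)^{-l}(x-z)^{-k}\to0$.*

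*Proof.* By linearity we may take $c$ constant. The expression
$$(\varphi c)(s_1+ze_2+\nu)=\operatorname{Res}\varphi c\,W\big(R_1(x)+(x-z)^{-1}e_2,\ \nu\big)$$
is a polynomial in $\nu\in J_2$ of degree less than $d$.

For constant $\nu$ near $a_\infty-\lim s_1$, the argument on the left tends to a nilpotent element near $a_\infty$. There $\varphi c$ is continuous, and it vanishes because $\varphi_0=0$. By 3.1(a), the expression tends to $0$ for all bounded $\nu$.

For $\mu\in F$ and $u=e_1+\mu e_2$, formula (3) gives
$$(\varphi c)(s_1+ze_2+u\nu)\,u=\sum_k\mu^k\operatorname{Res}\varphi c\,W_k(R_1(x),\nu)(x-z)^{-k}.$$
Interpolation in $\mu$ proves (i). For (ii), argue in the same way with $(\varphi c)(ye_1+ze_2+\nu)$, starting from constant $\nu\in J_{12}$ near $a_\infty$ and using $u=\lambda e_1+\mu e_2$. ∎

Let $I_{lk}$ be the two-sided ideal of $B$ generated by all $W_{lk}(\nu)$ with $\nu\in J_{12}$.

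**4.5 Lemma.** *Let $l,k\ge1$ and $j<k$. For bounded $w\in I_{lk}$ and $z\to0$ in $F$,*
$$\varphi^{[j]}(z)\,w=o(|z|^{l+k-1-j}).$$

*Proof.* Fix $c$ and $\nu$, and put $\psi=\varphi cW_{lk}(\nu)$. Lemma 4.4(ii), applied to $x^h\varphi$, shows that $[x^h\psi]_{l,k}(y,z)\to0$ as $(y,z)\to0$, for every $h\ge0$. Since
$$[\psi]_{l',k}(y,z)=[(x-y)^{l-l'}\psi]_{l,k}(y,z),$$
Lemma 3.3 applies to $\psi$. The assertion follows because $I_{lk}$ has a finite basis of elements $cW_{lk}(\nu)c'$. ∎

**4.6 Lemma.** *Let $k\ge1$, and let $c\in B$ and $\nu\in J_2$ be bounded. Let $\theta\in F(x)$ have no poles in $|x|\le r$, with $|\theta|_r$ bounded. Then*
$$\operatorname{Res}_r\varphi c\,\theta\,W_k(R_1(x),\nu)=o(r^k).$$

*Proof.* We may replace $W_k(R_1(x),\nu)$ by
$$G(x)=W_k(R_1(x),\nu)-W_k(0,\nu),$$
since the subtracted term has no poles. The rational function $G$ vanishes at infinity and has denominator $\chi^d$, where $\chi$ is the minimal polynomial of $s_1$ in $S_1$.

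Put $\rho=r/|\pi|$, and let $z\in F$ with $|z|=\rho$. By both parts of Lemma 4.4,
$$\operatorname{Res}\varphi c\,G\cdot(x-z)^{-k}\to0.\tag{6}$$
We first show that the residue at $z$ alone tends to $0$.

Let $y\in F$ with $|y|=\rho$. All eigenvalues of $ye_1-s_1$ have absolute value $\rho$. Lemma 3.2 gives $R_1(y)=u(ze_1-\nu')^{-1}v$ with bounded $u,v\in S_1$ and $\nu'\in\mathfrak n_1$. Put $\tilde u=u+e_2$ and $\tilde v=v+e_2$. By (3) and (4),
$$G(y)=\sum_{l\ge1}z^{-l}\,\tilde u\,W_{lk}(\nu'+\tilde v\nu\tilde u)\,\tilde v.$$
The term with $l=0$ is absent because it equals $W_k(0,\nu)$.

For $j<k$, Lemma 4.5 now gives $\varphi^{[j]}(z)cG(y)=o(r^{k-1-j})$. This holds for every choice of the sequence $y$. Hence 3.1(b) gives
$$\varphi^{[j]}(z)\,c\,G^{[k-1-j]}(z)\to0.$$
The sum of these terms over $j<k$ is the residue at $z$ in (6).

It follows that
$$H(z)=\operatorname{Res}_r\varphi c\,G\cdot(x-z)^{-k}$$
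tends to $0$ uniformly for $z\in F$ with $|z|=\rho$. As a function of $z$, $H$ is rational with denominator $\chi^{dk}$ and vanishes at infinity. So $|H|_\rho\to0$ by 3.1(b). On $|z|>r$ it has the expansion
$$H(z)=(-z)^{-k}\sum_{j\ge0}\binom{k+j-1}{j}m_jz^{-j},\qquad m_j=\operatorname{Res}_r\varphi c\,Gx^j.$$
Therefore $m_j=o(r^{k+j})$ for each fixed $j$.

By Weierstrass division on $|x|\le r$, the function $\theta$ is congruent modulo $\chi^d$ to a polynomial $\sum_{j<d^2}\theta_jx^j$ with $|\theta_j|\le|\theta|_r\,r^{-j}$. The residue to be estimated is $\sum\theta_jm_j=o(r^k)$. ∎

**4.7 Proposition.** *Under the hypotheses of 4.1, $\operatorname{Res}_r\varphi\cdot(x-a)^{-1}\to0$.*

*Proof.* For $R\in S_1$, put
$$E(R,y)=W(R+R_2(y),\nu_0)-W(R,\nu_0).$$
Then
$$(x-a)^{-1}=W(R_1(x),\nu_0)+E(R_1(x),x).$$
All poles of the first term lie in $|x|\le r$. Its contribution tends to $0$ by Lemma 4.4(i) with $k=0$.

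To treat the second term, fix $z\in F$ with $|z|=r$, and let $\chi_2$ be the minimal polynomial of $s_2$ in $S_2$. Then $\chi_2(y)^dE(R,y)$ is a polynomial in $y$ of degree at most $d^2$. Interpolate it at the points $y_j=\gamma_jz$, where $\gamma_0,\dots,\gamma_{d^2}\in V$ are fixed and distinct. If $L_j$ are the Lagrange polynomials, we obtain
$$E(R_1(x),x)=\sum_j\theta_j(x)\,E(R_1(x),y_j),\qquad \theta_j(x)=L_j(x)\frac{\chi_2(y_j)^d}{\chi_2(x)^d}.$$
Since $\chi_2$ has no zeros in $|x|\le r$, the $\theta_j$ have no poles there, and $|\theta_j|_r$ is bounded.

All eigenvalues of $y_je_2-s_2$ have absolute value greater than $r$. Lemma 3.2 gives $R_2(y_j)=u(ze_2-\nu')^{-1}v$ with bounded $u,v\in S_2$ and $\nu'\in\mathfrak n_2$. Put $\tilde u=e_1+u$ and $\tilde v=e_1+v$. By (3) and (5),
$$E(R_1(x),y_j)=\sum_{k\ge1}z^{-k}\,\tilde u\,W_k\big(R_1(x),\ \nu'+\tilde v\nu_0\tilde u\big)\,\tilde v.$$
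By Lemma 4.6 with $c=\tilde u$ and $\theta=\theta_j$, each of these boundedly many terms contributes $z^{-k}o(r^k)\to0$. ∎

## 5. The Stone–Weierstrass theorem

Let $\Delta(\alpha,r)$ be the union of the closed discs of radius $r>0$ about the conjugates of $\alpha\in\bar F$. These sets are clopen, and any two of them are nested or disjoint.

**5.1 Proposition.** *Let $X\subseteq B$ be compact and open. Suppose $\varphi\in B\otimes\mathcal R$ induces a continuous function on $X$, and $\varphi_\alpha=0$. Then $1_{\Delta(\alpha,r)}\varphi\to0$ uniformly on $X$ as $r\to0$ in $|F^\times|$.*

*Proof.* For each $a\in X$, the units $g$ with $gag^{-1}\in X$ form a neighborhood of $1$, so they span $B$. By (1), every $\varphi c$ with $c\in B$ is therefore continuous on $X$, and satisfies the same hypotheses as $\varphi$.

By compactness it suffices to show, for all such $\varphi$, that $(1_{\Delta(\alpha,r_i)}\varphi)(a_i)\to0$ whenever $r_i\to0$ and $a_i\to a_\infty$ in $X$. If $\alpha$ is not an eigenvalue of $a_\infty$, these values are eventually $0$. So assume that it is.

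Let $s\in F[a_\infty]$ be the semisimple part of $a_\infty$, and $Z$ its centralizer in $B$. The operator $\operatorname{ad}a_\infty$ is invertible on $B/Z$. Hence the map
$$B^\times\times Z\to B,\qquad(g,b)\mapsto gbg^{-1},$$
is a submersion at $(1,a_\infty)$. After conjugating $a_i$ by units tending to $1$, which (1) allows, we may assume $a_i\in Z$.

Let $e\in F[s]$ be the spectral idempotent for the conjugates of $\alpha$. It is central in $Z$. The algebra $Ze$ is an algebra over $L=F(\alpha)$, with $\alpha$ acting as $se$, and $M=Be$ is a right $Ze$-module.

Let $\mathcal R_L$ be the analogue of $\mathcal R$ over $L$. Take the image of $\varphi e$ in $M\otimes_L\mathcal R_L$, substitute $x+\alpha$ for $x$, and call the result $\psi$. Then $\psi_0=0$, and for $b,c\in Ze$,
$$(\psi c)(b)=(\varphi c)\big(se+b+a_\infty(1-e)\big).$$
So $\psi$ satisfies 4.1 over $L$, at the nilpotent element $(a_\infty-s)e$.

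For large $i$, the component of $a_i$ in $Z(1-e)$ has no eigenvalue in $\Delta(\alpha,r_i)$. The eigenvalues of $a_ie$ over $L$ tend to $\alpha$, so they eventually avoid the discs about its other conjugates. Thus, for large $i$,
$$(1_{\Delta(\alpha,r_i)}\varphi)(a_i)=\operatorname{Res}_{r_i}\psi\cdot\big(x-(a_i-s)e\big)^{-1}.$$
This tends to $0$ by Proposition 4.7. ∎

**5.2 Theorem.** *Let $B$ be a finite-dimensional algebra over a finite extension $F$ of $\mathbb Q_p$. Let $C\subseteq B$ be a subspace and $X\subseteq B$ a compact open set. A function $X\to B$ is a uniform limit of elements of $C[x]$ if and only if it is continuous and finitely polynomial over $C$.*

*For $C=F$, this holds if and only if the function is continuous and agrees with a polynomial on every pair of points.*

*Proof.* The restrictions of polynomials to a finite set form a finite-dimensional space, which is closed. This proves necessity.

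Conversely, represent the function by $\varphi\in C\otimes\mathcal R$, using Lemma 2.2, and let $\epsilon>0$. Let $Y\subseteq\Omega$ be a compact set containing the eigenvalues of all elements of $X$.

For $\alpha\in Y$, choose $g_\alpha\in C[x]$ congruent to $\varphi$ modulo the $d$-th power of the minimal polynomial of $\alpha$. Terms of order at least $d$ in an expansion never affect the induced function. Proposition 5.1 therefore applies to $\varphi-g_\alpha$. It gives a set $\Delta_\alpha=\Delta(\alpha,r_\alpha)$ such that $1_{\Delta_\alpha}(\varphi-g_\alpha)$ has norm less than $\epsilon$ on $X$.

Finitely many of these sets cover $Y$. Keeping only the maximal ones makes the cover disjoint. On $X$ we then have
$$\varphi-\sum g_\alpha1_{\Delta_\alpha}=\sum1_{\Delta_\alpha}(\varphi-g_\alpha),$$
which has norm less than $\epsilon$. By Lemma 2.3 and (1), each $g_\alpha1_{\Delta_\alpha}$ is a uniform limit of elements of $C[x]$. The last assertion follows from Lemma 2.2(ii). ∎

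The same argument gives an analogue of Whitney's theorem on closed ideals of differentiable functions [20].

**5.3 Corollary.** *Let $I$ be an ideal in the ring of continuous finitely polynomial functions on a compact open set $X\subseteq B$. An element $\varphi$ of this ring lies in the closure of $I$ if and only if $\varphi(a)\in\{\psi(a)\mid\psi\in I\}$ for all $a\in X$.*

*Proof.* Necessity is clear. For sufficiency, given $\alpha$, choose $a\in X$ whose minimal polynomial vanishes at $\alpha$ to the highest possible order. Choose $g_\alpha\in I$ with $g_\alpha(a)=\varphi(a)$. The function $\varphi-g_\alpha$ on $X$ is then induced by an element of $\mathcal R$ whose expansion at $\alpha$ is zero. As above, $\varphi$ is approximated by sums $\sum g_\alpha1_{\Delta_\alpha}\in I$. ∎

**5.4 Example.** Unlike the scalar theorem, Theorem 5.2 fails for arbitrary compact sets. Let $X\subseteq M_3(\mathbb Z_p)$ consist of $0$, the matrix unit $e_{12}$, and
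$$a_j=\begin{pmatrix}0&p^j&0\\0&p^{2j}&p^j\\0&0&p^{2j+2}\end{pmatrix}\qquad(j\ge0).$$
Put $\varphi(a_j)=a_j$ and $\varphi(0)=\varphi(e_{12})=0$. This function is continuous. It is finitely polynomial because each $a_j$ has distinct eigenvalues.

Suppose a polynomial $f$ is congruent to $\varphi$ modulo $p$ on $X$, and put $\delta_j=(f(p^{2j})-f(0))/p^{2j}$. The $(1,2)$-entry of $f(a_0)$ is $\delta_0$. The $(1,3)$-entry of $f(a_j)$ is $(\delta_{j+1}-\delta_j)/(p^2-1)$. So all $\delta_j$ are congruent to $1$, and so is their limit $f'(0)$. This contradicts $f(e_{12})\equiv0$.

## 6. Completions of rings of integer-valued polynomials

From now on, $D$ is a Dedekind domain of characteristic $0$ with finite residue fields and quotient field $K\ne D$. The algebra $A$ is torsion-free and module-finite over $D$, and $B=K\otimes_DA$. Completions at a maximal ideal $P$ are written $\hat D_P,\hat K_P,\hat A_P$. A polynomial maps $A$ into itself if and only if it maps every $\hat A_P$ into itself.

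Let $C$ be $K$ or $B$. Let $\mathcal F_P(C)$ be the set of continuous maps $\hat A_P\to\hat A_P$ that are finitely polynomial over $\hat K_P\otimes_KC$.

**6.1 Proposition.** *Let $\Sigma$ be a finite set of maximal ideals, $\varphi_P\in\mathcal F_P(C)$ for $P\in\Sigma$, and $k\in\mathbb N$. Let $T\subseteq A$ be finite. Suppose $g\in C[x]$ agrees with each $\varphi_P$ on $T$, and maps $\hat A_P$ into itself for all $P\notin\Sigma$. (One may take $T=\emptyset$ and $g=0$.)*

*Then there is $f\in C[x]$ with $f(A)\subseteq A$, with $f=g$ on $T$, and with $f\equiv\varphi_P$ modulo $P^k\hat A_P$ on $\hat A_P$ for all $P\in\Sigma$.*

*Proof.* By Theorem 5.2, $\varphi_P$ is approximated arbitrarily well by polynomials $f_P$. Restriction of polynomials to $T$ has finite-dimensional image and admits a linear section. So a small correction achieves $f_P=g$ on $T$.

Let $m$ bound the degrees of all $f_P-g$. Choose a $K$-basis of the space of polynomials in $C[x]$ of degree at most $m$ that vanish on $T$, and scale it so that its members map $A$ into $A$. Each $f_P-g$ is a $\hat K_P$-linear combination of this basis.

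By the approximation theorem for Dedekind domains, there is a $K$-linear combination $u$ whose coordinates are close to those of $f_P-g$ for $P\in\Sigma$, and integral at all other $P$. Take $f=g+u$. ∎

**6.2 Theorem.** *The $P$-adic completion of $\mathrm{Int}_D(A)$ is $\mathcal F_P(K)$. The $P$-adic completion of $\mathrm{Int}_D[A]$ is $\mathcal F_P(B)$.*

*Proof.* Let $\mathcal I$ be either set of polynomials, and $\mathcal F$ the corresponding set of functions. By Proposition 6.1, the map $\mathcal I/P^k\mathcal I\to\mathcal F/P^k\mathcal F$ is surjective. It is injective because $f(A)\subseteq P^kA$ implies $P^{-k}f\subseteq\mathcal I$. Finally, $\mathcal F$ is closed under uniform limits, so it is $P$-adically complete. ∎

The localization $\mathrm{Int}_D(A)_P$ lies between $D_P[x]$ and $\mathrm{Int}(D_P)$. It therefore has a $D_P$-basis $(f_j)$ with $\deg f_j=j$. Completing this free module gives Mahler expansions on $\hat A_P$.

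**6.3 Corollary.** *Every continuous map $\hat A_P\to\hat A_P$ that agrees with an element of $\hat K_P[x]$ on each pair of points has a unique expansion $\sum c_jf_j$, where $c_j\in\hat D_P$ and $c_j\to0$.*

## 7. A Nullstellensatz

For an ideal $I$ of $\mathrm{Int}_D(A)$, the set $I(a)=\{f(a)\mid f\in I\}$ is an ideal of the commutative ring $\mathrm{Int}_D(A)(a)$.

**7.1 Theorem.** *Let $D$ be the ring of integers of a number field, and $n$ the largest degree of the minimal polynomial of an element of $B$. Let $I$ be a finitely generated ideal of $\mathrm{Int}_D(A)$, and $g\in\mathrm{Int}_D(A)$. If $g(a)$ is integral over $I(a)$ for every $a\in A$, then $g^n\in I$.*

*Proof.* The case $I=0$ is clear. Otherwise write generators of $I$ as $hf_1,\dots,hf_m$, where $h\in K[x]$ and the $f_i\in D[x]$ have no common zero. Some non-zero $c\in D$ is a $D[x]$-linear combination of the $f_i$, so $ch\in I$.

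At every $P$, the hypothesis gives
$$|g(\alpha)|\le|h(\alpha)|\max_i|f_i(\alpha)|\tag{7}$$
for all eigenvalues $\alpha$ of elements of $A$. By continuity of roots, this extends to eigenvalues of elements of $\hat A_P$.

In particular, $f_0=g/h$ takes values in $D$ at all large positive integers. Subtract its polynomial part. The values of the remainder have bounded denominators and tend to $0$ in every complex embedding, so they eventually vanish. Thus $f_0\in K[x]$.

The set of eigenvalues of elements of $\hat A_P$ is stable under translation by $\hat D_P$, so it has no isolated points. By (7), $|f_0|\le\max_{i\ge1}|f_i|$ on this set.

Fix $P$, and write $F=\hat K_P$ and $V=\hat D_P$. Let $\Delta_i$ be the set of $\alpha\in\bar F$ for which $i\ge1$ is the least index maximizing $|f_i(\alpha)|$. These sets form a clopen partition, and $f_i$ has no zero on $\Delta_i$. Put
$$\varphi_i=1_{\Delta_i}\,g^{n-1}f_0/f_i\in\mathcal R,\qquad\text{so that}\qquad\sum_{i\ge1}\varphi_if_i=g^{n-1}f_0.$$
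Each $\varphi_i$ is continuous on $\hat A_P$. This follows from Lemma 2.3 and the continuity of inversion, applied to $1_{\Delta_i}f_i+1-1_{\Delta_i}$.

We claim that $\varphi_i(a)\in\hat A_P$ for all $a\in\hat A_P$. The proof uses the usual bound for reduction numbers in dimension one. The identity $1\wedge a\wedge\dots\wedge a^n=0$ persists under extension of scalars, so $\dim F[a]\le n$. Let $O=\hat A_P\cap F[a]$. Choose an unramified extension $V'$ of $V$ whose residue field has more than $n$ elements.

Avoiding one proper subspace over this residue field for each eigenvalue of $a$, we find a $V'$-linear combination $w$ of $f_1,\dots,f_m$ such that $|w(\alpha)|=\max_{i\ge1}|f_i(\alpha)|$ at all these eigenvalues. The elements
$$z_i=f_i(a)/w(a)\qquad(0\le i\le m)$$
of $V'\otimes_VF[a]$ are integral over $V'$. Their $V'$-span $L$ contains $1$, and $O'=V'[L]$ is free of rank at most $n$.

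The images of $V'\subseteq L\subseteq L^2\subseteq\cdots$ in $O'/\pi O'$ increase strictly until they fill it. By Nakayama's lemma, $L^{n-1}=O'$. For $b=h(a)w(a)$ we have $bL\subseteq V'\otimes O$, and therefore
$$b^{n-1}O'\subseteq V'\otimes O.$$

The ring $O'$ is a product of local rings. The eigenvalues belonging to a given factor all lie in $\Delta_i$, where $i\ge1$ is the least index for which $z_i$ is a unit in that factor. Let $\zeta_i\in O'$ be $z_i^{-1}$ on the factors with index $i$, and $0$ on the others. Then
$$\varphi_i(a)=b^{n-1}z_0^n\zeta_i\in(V'\otimes O)\cap F[a]=O.$$
This proves the claim, so $\varphi_i\in\mathcal F_P(K)$.

Let $\Sigma$ consist of the primes that divide $c$ or occur in a denominator of $g$ or $f_0$. By Proposition 6.1, there are $u_i\in\mathrm{Int}_D(A)$ congruent to $\varphi_i$ modulo $c$ at every $P\in\Sigma$. The polynomial
$$u_0=c^{-1}\Big(g^{n-1}f_0-\sum_{i\ge1}u_if_i\Big)$$
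is then integer-valued at all primes. Hence
$$g^n=u_0\,ch+\sum_{i\ge1}u_i\,hf_i\in I.\qquad∎$$

By the determinant trick, applied to the module $A$, the hypothesis holds whenever $g(a)\in I(a)A$ for all $a$. Taking $g=1$ gives the Skolem property.

**7.2 Corollary.** *For $D$ as in Theorem 7.1, finitely many elements of $\mathrm{Int}_D(A)$ generate the unit ideal if and only if their values at each $a\in A$ generate $A$ as a right ideal.*

**7.3 Example.** For $A=M_n(D)$ with $n\ge2$, the exponent in Theorem 7.1 is optimal. Fix $P$, with $F,V,\pi$ as above, and put $I=P\,\mathrm{Int}_D(A)$. Choose $\alpha$ of degree $n$ over $F$ with $|\alpha|=|\pi|$. By Krasner's lemma, for small $r$ all points of $\Delta=\Delta(\alpha,r)$ have degree at least $n$ and absolute value $|\pi|$.

The function $\varphi=1_\Delta x$ then sends each $a\in M_n(V)$ to $a$ or to $0$. Choose $g\in\mathrm{Int}_D(A)$ congruent to $\varphi$ modulo $\pi$. For $a\in A$, all eigenvalues of $g(a)$ have absolute value at most $|\pi|$. Its characteristic polynomial thus shows that $g(a)$ is integral over $I(a)$.

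However, at the companion matrix $a$ of the minimal polynomial of $\alpha$ we have $g(a)^{n-1}\equiv a^{n-1}\not\equiv0\pmod\pi$. So $g^{n-1}\notin I$.

## 8. Interpolation

We return to the hypotheses of section 6.

**8.1 Theorem.** *Let $T\subseteq A$ be finite. A map $T\to A$ is induced by an element of $\mathrm{Int}_D(A)$ if and only if, for every $P$, it extends to an element of $\mathcal F_P(K)$. The same holds for $\mathrm{Int}_D[A]$ and $\mathcal F_P(B)$.*

*Proof.* Necessity is clear. Conversely, an extension at one prime shows, by linear algebra, that the map is induced by some $g\in C[x]$. This polynomial maps $\hat A_P$ into itself for all but finitely many $P$. Apply Proposition 6.1. ∎

For matrices we can often construct the local extensions explicitly. We use building blocks modelled on the van der Put basis.

**8.2 Theorem.** *Let $n\ge2$, let $T\subseteq M_n(D)$ be finite, and let $\mu$ be the least common multiple of the minimal polynomials of its elements. Suppose that, over every $\hat K_P$, each irreducible factor of $\mu$ has degree $1$ or $n$. (This is automatic if $n=2$, or if all eigenvalues lie in $D$.) For $g\in K[x]$, the following are equivalent.*

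(1) *Some element of $\mathrm{Int}_D(M_n(D))$ agrees with $g$ on $T$.*

(2) *For every $P$ and every monic divisor $h\in\hat D_P[x]$ of $\mu$ of degree at most $n$, the remainder of $g$ modulo $h$ lies in $\hat D_P[x]$.*

*Proof.* (1 ⇒ 2) Let $f$ be the interpolating polynomial, so that $f\equiv g\pmod\mu$. As in [11], evaluate $f$ at the companion matrix of $x^{n-\deg h}h$. This shows that the remainder of $f$ modulo that polynomial is integral, and hence so is its remainder modulo $h$.

(2 ⇒ 1) Fix $P$, and write $F=\hat K_P$ and $V=\hat D_P$. By Theorem 8.1, it suffices to find $\varphi\in\mathcal R$ with $\varphi\equiv g\pmod\mu$ that induces a continuous self-map of $M_n(V)$.

Let $U$ be an open disc of radius $\rho\le1$ about a point of $V$. Let $q\in F[x]$ have Gauss norm at most $\rho^{n-1}$ at radius $\rho$ about that point. We call $1_Uq$ a *block*. A monic $h\in V[x]$ of degree $n$ has Gauss norm at least $\rho^n$ there, so Cauchy's estimate gives
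$$|\operatorname{Res}1_U\,qx^j/h|\le\rho\cdot\rho^{n-1}/\rho^n=1\qquad(j\ge0).$$
By Cramer's rule for $(x-a)^{-1}$, blocks map $M_n(V)$ into itself. They are continuous by Lemma 2.3.

Let $Z$ be the multiset of roots of $\mu$ in $V$. Its multiplicities are at most $n$. With $\rho=1$, it lies in a closed disc of radius $\rho$, and by (2) the divided differences on its submultisets satisfy
$$|g[z_0,\dots,z_j]|\le\rho^{n-1-j}\qquad(j<n).\tag{8}$$
We show recursively that, in this situation, a sum of blocks supported in the closed disc agrees with $g$ on $Z$, counting multiplicities.

Split $Z$ into the parts $Z'$ lying in distinct open discs $U$ of radius $\rho$. For each part, let $q$ be the interpolation polynomial of $g$ at $\min(n,|Z'|)$ of its members. Newton's formula and (8) show that $1_Uq$ is a block. If $|Z'|\le n$, this part is finished.

Otherwise consider $g-q$ on $Z'$, which lies in a closed disc of radius $|\pi|\rho$. Its divided differences of order $n-1$ are integral. In each order $j<n$, one of its divided differences is zero. Exchanging one argument $z$ for another $z'$ changes a difference of order $j$ by $z-z'$ times a difference of order $j+1$. Downward induction on $j$ therefore gives (8) for $g-q$ on $Z'$, with $|\pi|\rho$ in place of $\rho$. We continue with these data. The process ends because the multiplicities are at most $n$.

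Let $\psi$ be the resulting sum of blocks. Let $\Delta$ be the union of discs of one small radius about the roots of $\mu$ of degree $n$. By Krasner's lemma, a monic $h\in V[x]$ of degree $n$ with a root in $\Delta$ is irreducible, has all its roots in $\Delta$, and is close to a factor of $\mu$. For a small enough radius, (2) and continuity show that the remainder of $g$ modulo every such $h$ is integral. Hence
$$\varphi=(1-1_\Delta)\psi+1_\Delta g$$
has the required properties. ∎
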